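# Late-time fate of quintessence universes with varying $G$ and $\Lambda$

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a flat Universe with varying $G$ and $\Lambda$ that contains a barotropic fluid and a quintessence field with potential $V=e^{-\beta\phi}$. Three forms of $\Lambda$ for this system have been investigated numerically, with the conclusion that the total equation of state tends to $-1$ in each case. We analyse their future globally for non-interacting components and find three different fates. In the first model $G$ becomes negative in every ever-expanding solution, with $\dot G\to-\beta/(4\sqrt3\pi)$. This follows from a necessary and sufficient condition for the convergence of $G$ that holds for general $\Lambda(\phi)$. In the second model every solution recollapses or ends up decelerating, and we find the exact threshold for almost sure recollapse. In the third model every solution tends to a coasting expansion with $G\to\beta^2/(16\pi)$, whatever its initial data. This last state survives the interaction, and we compute its value of $G$ and its stability threshold. The recollapse threshold is proved in an Appendix.

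## Introduction

Quintessence and a time-dependent cosmological term are two common ways to model dark energy. If $\Lambda$ varies while the total matter is conserved, the Bianchi identity forces $G$ to vary as well. A prescription for $\Lambda$ is therefore also a prediction for $G$.

Khurshudyan [1] studied this setting with a barotropic fluid, $P_b=\omega\rho_b$, and a scalar field with

$$\rho_Q=\tfrac12\dot\phi^2+V,\qquad P_Q=\tfrac12\dot\phi^2-V,\qquad V=e^{-\beta\phi}.$$

His three models are

$$\text{1: }\ \Lambda=\phi^2-\delta V,\qquad \text{2: }\ \Lambda=H^2\phi^{-2}-\delta V,\qquad \text{3: }\ \Lambda=q(\phi^2+\phi^{-2})-\delta V,$$

where $q=-1-\dot H/H^2$ is the deceleration parameter. The components exchange energy at the rate

$$Q=3Hb\rho_Q+\gamma(\rho_b-\rho_Q)\,\dot\phi/\phi ,\qquad b,\gamma\ge0, \tag{1}$$

and the case $Q=0$ is included. From numerical solutions, [1] concludes that $q\ge-1$ can be maintained and that $\omega_{tot}=P/\rho\to-1$ for all three forms of $\Lambda$. Related models are treated numerically in [2,3].

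Analytical work on varying $G$ and $\Lambda$ has concentrated on special solutions and fixed points. Scalar field cosmologies with renormalisation group running are studied in [4,5]. Fixed points and their stability are found in [6] for a theory with a kinetic term for $G$, and in [7] for $\Lambda=\Lambda(H)$. A term $\Lambda\propto\ddot a/a$ at constant $G$ is solved in [8]. Coasting expansion has been obtained from a postulated law $G\propto H$ [9] and in self-tuning scalar-tensor gravity [10]. For constant $G$, the fixed points of exponential quintessence are given in [11], and rigorous late-time results for potentials with a positive lower bound in [12]. We borrow Hubble-normalised variables and slow-roll estimates from this literature. We know of no global result for the models of [1], or for the wider classes in Theorems 1 and 3.

In this article we obtain such results. They hold for all $\beta>0$, $\delta>0$ and $\omega>-1/3$, and for $Q=0$ they require no smallness of the initial data. They also show that the limit $\omega_{tot}\to-1$ occurs only in Model 1, where it comes with negative $G$ and $q<-1$.

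The next section sets out the field equations. We then take the three models in turn with $Q=0$, and afterwards restore the interaction. A discussion and an Appendix close the paper.

## Field equations

Put $g=8\pi G$, $\rho=\rho_Q+\rho_b$, $P=P_Q+P_b$, $\Gamma=1+\omega$ and $W=1+\omega_{tot}$. For a flat FRW metric the equations of [1] are

$$3H^2=g\rho+\Lambda,\qquad \dot H=-\tfrac12 g(\rho+P)=-\tfrac12W(3H^2-\Lambda), \tag{2}$$

$$\ddot\phi+3H\dot\phi=\beta V-Q/\dot\phi,\qquad \dot\rho_b+3\Gamma H\rho_b=Q. \tag{3}$$

They imply

$$\dot\rho=-3HW\rho,\qquad \rho\,\dot g=-\dot\Lambda,\qquad \frac{d}{dt}\frac{3H^2}{\rho}=\Lambda\,\frac{d}{dt}\frac1\rho . \tag{4}$$

The expressions for $\ddot a/a$ printed in [1] for Models 2 and 3 contain $+4V$ where $\rho+3P$ has $-2V$. We work from (2) throughout.

Model 3 belongs to the class

$$\Lambda=qf(\phi)-U(\phi),\qquad f,U\in C^1,\quad f>0,\quad f+U>0 .$$

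For this class, solving (2) for $\epsilon=1+q$ gives

$$\epsilon=\frac{W(3H^2+f+U)}{2H^2+Wf},\qquad q=\frac{(3W-2)H^2+WU}{2H^2+Wf}. \tag{5}$$

In every case we obtain an autonomous system for $(\phi,\dot\phi,\rho_b,H)$, with $G$ determined by the first equation in (2). **Initial data** are arbitrary points of $(0,\infty)^4$, denoted by a subscript $0$. "Almost every" refers to Lebesgue measure. A solution is **ever-expanding** if it exists for all $t\ge0$ with $H>0$. It **recollapses** if $H$ changes sign at a finite time.

Let $\Omega_K,\Omega_V,\Omega_b$ be the fractions of $\rho$ in $\dot\phi^2/2$, $V$ and $\rho_b$. When $\rho_b\ge0$,

$$W=2\Omega_K+\Gamma\Omega_b\ge m(1-\Omega_V),\qquad m=\min\{2,\Gamma\}. \tag{6}$$

We also use

$$x=\frac{\dot\phi}{H},\quad y=\frac V{H^2},\quad z=\frac{\rho_b}{H^2},\quad r=\frac yx,\quad E=\frac{x^2}2+y .$$

A prime on these variables means $d/dN$, where $N=\ln a$. For $Q=0$,

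$$\frac{x'}x=\epsilon-3+\beta r,\quad \frac{y'}y=2\epsilon-\beta x,\quad \frac{r'}r=\epsilon+3-\beta x-\beta r,\quad \frac{z'}z=2\epsilon-3\Gamma. \tag{7}$$

**Lemma 1.** *Let $Q=0$, and let $\Lambda$ be a $C^1$ function of $\phi$, or as in Model 2, or in the class leading to (5). Then either $H$ vanishes at a finite time, or the solution is ever-expanding and $\phi\to\infty$. While $H>0$ we have $\dot\phi>0$, $\rho_b>0$ and $\dot\rho<0$.*

*Proof.* By (3), $a^3\dot\phi$ increases and $a^{3\Gamma}\rho_b$ is constant. This gives the last sentence.

Consider an interval on which $H>0$ and $\phi$ is bounded. Since $V\le\rho\le\rho_0$, the variable $s=1/\rho$ stays in a compact interval. Also $\Lambda\le C(1+H^2)$; in the third case this holds because $\epsilon>0$ gives $\Lambda<3H^2$. By (4), $u=3H^2/\rho$ obeys $du/ds\le C_1(1+u)$, so $H$ is bounded.

Because $\dot\phi\le\sqrt{2\rho_0}$, this argument applies on every bounded time interval. Hence the solution continues for as long as $H>0$. If an ever-expanding solution had bounded $\phi$, then $H$ would be bounded and $\ddot\phi+3H\dot\phi\ge c>0$. This gives $\liminf\dot\phi>0$, a contradiction. ∎

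We need two standard facts about differential equations.

**(F1)** The limit set of a bounded solution of an asymptotically autonomous system is compact and invariant under the limiting flow [13].

**(F2)** For a smooth vector field, consider the equilibria that have an eigenvalue with positive real part. The points whose forward orbits converge to any of them form a null set. This follows from the centre-stable manifold theorem [14, Theorem III.7] and a countable covering argument, which allows non-isolated equilibria [15].

## Analytical results

### Model 1

**Theorem 1.** *Let $Q=0$. Let $\Lambda(\phi)$ be $C^1$ and monotone for large $\phi$, with $\liminf_{\phi\to\infty}\Lambda>0$. Every ever-expanding solution has $\omega_{tot}\to-1$, and $G$ has a finite limit if and only if*

$$\int^\infty\frac{|d\Lambda/d\phi|}{V}\,d\phi<\infty. \tag{8}$$

*If (8) fails, then $8\pi G\sim-\int^\phi V^{-1}\,d\Lambda$.*

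*In Model 1, all data with $\Lambda(\phi_0)\ge0$ are ever-expanding. Every ever-expanding solution of that model satisfies*

$$\phi\sim\frac{\ln t}{\beta},\qquad H\sim\frac{\ln t}{\sqrt3\,\beta},\qquad \dot G\to-\frac{\beta}{4\sqrt3\,\pi},\qquad q+1\sim-\frac{\sqrt3\,\beta}{t\ln^2t}. \tag{9}$$

*If $G_0>0$, then $G$ changes sign exactly once.*

*Proof.* At late times $\Lambda\ge3c^2>0$, so $\dot H\ge0$ whenever $H\le c$. Hence $H\ge H_1$ for some $H_1>0$. Since $V\to0$, Eq. (3) gives $\dot\phi\to0$. Next,

$$\frac d{dt}\frac{\dot\phi}{V}=\beta-(3H-\beta\dot\phi)\frac{\dot\phi}V,\qquad \frac d{dt}\ln\frac{\rho_b}{V^2}=-3\Gamma H+2\beta\dot\phi. \tag{10}$$

Thus $\dot\phi/V$ is bounded and $\rho_b/V^2$ decays exponentially. It follows that $\rho=V(1+O(V))$ and $W\to0$. By (4),

$$\frac{dg}{d\phi}=-\frac{1+O(V)}{V}\,\frac{d\Lambda}{d\phi}.$$

This proves the general statements, because $d\Lambda/d\phi$ eventually has one sign.

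In Model 1, $d\Lambda/d\phi=2\phi+\beta\delta V>0$, so $g$ strictly decreases. If $\Lambda(\phi_0)\ge0$, then $3H^2/\rho$ increases by (4), so $H$ cannot vanish.

For an ever-expanding solution we have $g\sim-(2/\beta)\phi e^{\beta\phi}$. Hence $g\rho\sim-2\phi/\beta$ and $3H^2\sim\phi^2$, and (2) gives $\dot H/H^2\to0$. By (10), $1/r=H\dot\phi/V$ then satisfies

$$\frac{d}{dt}\frac1r=H\Big[\beta-\frac{3+o(1)}r\Big].$$

Therefore $1/r\to\beta/3$, that is, $\dot\phi\sim\beta V/(\sqrt3\,\phi)$. Equation (4) now gives $\dot g\to-2\beta/\sqrt3$.

Comparing the two expressions for $g$ yields $\phi e^{\beta\phi}\sim\beta^2t/\sqrt3$. Hence $\phi\sim\beta^{-1}\ln t$ and $\dot\phi\sim1/(\beta t)$. Since $\rho_b$ decays exponentially, $q+1\sim g\dot\phi^2/(2H^2)$, which completes (9). ∎

Condition (8) is restrictive. Even $\Lambda=\Lambda_*-\delta V$, with a constant $\Lambda_*>0$, violates it and drives $G$ to $-\infty$.

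### Model 2

**Theorem 2.** *Let $Q=0$. Every solution of Model 2 either recollapses or is ever-expanding.*

*(i) Every ever-expanding solution has*

$$\Omega_V\to0,\qquad \liminf_{t\to\infty}q\ge\min\Big\{\frac{1+3\omega}2,\,2\Big\}>0 .$$

*Moreover, $G\to0$ if $\omega<1$. If $\omega\ge1$, then $G$ tends to a limit in $[0,\beta^2/48\pi]$.*

*(ii) Let $\omega<1$ and put*

$$\kappa_c=\frac{4}{3(1+\omega)(3+\omega)}. \tag{11}$$

*If $\delta/\beta^2<\kappa_c$, a nonempty open set of data is ever-expanding. If $\delta/\beta^2>\kappa_c$, almost every solution recollapses.*

*Proof.* At $H=0$ we have $\dot H=-W\delta V/2<0$, so the dichotomy follows from Lemma 1. Part (ii) is proved in the Appendix.

For (i), put $\tau=-\ln\rho$. Since $V\le\rho$, we have $\phi\ge\max\{\phi_0,\tau/\beta\}$. Therefore

$$I:=\int_{\tau_0}^{\tau}\frac{d\tau}{3\phi^2}\le I_0:=\frac{\ln(\rho_0/V_0)}{3\phi_0^2}+\frac{\beta}{3\phi_0}. \tag{12}$$

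Let $h=H/\sqrt\rho$, $X=\dot\phi/\sqrt\rho$ and $d\sigma=\sqrt\rho\,dt$. Equations (3) and (4) become

$$\frac{d}{d\sigma}\big(he^{-I/2}\big)=-\frac\delta2e^{-I/2}W\Omega_V,\qquad \frac{dX}{d\sigma}=\beta\Omega_V+\frac32hX(W-2), \tag{13}$$

$$\frac{d\ln\Omega_V}{d\sigma}=3hW-\beta X,\qquad \frac{d\ln\Omega_b}{d\sigma}=3h\big[(2-\Gamma)\Omega_K-\Gamma\Omega_V\big]. \tag{14}$$

The first equation in (13) shows that

$$h^2\le h_0^2e^{I_0},\qquad h\to h_\infty\ge0,\qquad \int W\Omega_V\,d\sigma<\infty. \tag{15}$$

Also $d\rho^{-1/2}/dt=3hW/2$ is bounded, so $\sigma\to\infty$.

By (6), $\Omega_V(1-\Omega_V)$ is integrable in $\sigma$. Its derivative is bounded, so it tends to zero. Hence $\Omega_V$ tends to $0$ or to $1$. The limit $1$ would give $X\to0$ together with $dX/d\sigma\to\beta$, which is impossible. Thus $\Omega_V\to0$, and (6) and (15) give $\int\Omega_V\,d\sigma<\infty$.

From (2),

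$$1+q=\tfrac12W(3-\phi^{-2}+\delta y),\qquad g=h^2(3-\phi^{-2})+\delta\Omega_V. \tag{16}$$

The first formula and (6) give the bound on $q$. The second gives $g\to3h_\infty^2$.

Suppose $\omega\ge1$. Then $\liminf W\ge2$ and $X\le\sqrt2$. By (14), $\Omega_V\to0$ requires $6h_\infty\le\sqrt2\,\beta$. This is the bound $\lim G\le\beta^2/(48\pi)$.

Suppose $\omega<1$. Since $\Omega_b\le1$, the second equation in (14) shows that $\int h\Omega_K\,d\sigma=\int\Omega_K\,dN$ is finite and that $\Omega_b$ converges. Hence $\Omega_K$ converges, and

$$a\to\infty\quad\Longrightarrow\quad\Omega_K\to0,\quad W\to\Gamma. \tag{17}$$

If $h_\infty>0$, then $a\to\infty$, so $X\to0$ and $d\ln\Omega_V/d\sigma\to3h_\infty\Gamma>0$. This contradicts $\Omega_V\to0$. Thus $h_\infty=0$ and $G\to0$. ∎

For the values $\delta=1.5$ and $\omega=0.75$ used in [1], we have $\kappa_c=64/315$. With $Q=0$, recollapse is then almost sure for all $\beta\le2.7$.

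### Model 3

**Theorem 3.** *Let $Q=0$ and $\Lambda=qf(\phi)-U(\phi)$, with $f>0$ and $f+U>0$ for $\phi\ge\phi_0$. Suppose that $f\to\infty$ and that $U$ stays bounded as $\phi\to\infty$. Then every solution is ever-expanding with $G>0$, and*

$$q\to0,\qquad tH\to1,\qquad \omega_{tot}\to-\frac13,\qquad \frac{\Lambda}{H^2}\to0,\qquad G\to\frac{\beta^2}{16\pi}. \tag{18}$$

*In Model 3 we have, more precisely, $q\sim\delta/(t\ln t)^2$.*

*Proof.* By (5), $0<\epsilon\le1+(3H^2+U)/f$. Hence $G>0$ and $H$ decreases. Since $d(1/H)/dt=\epsilon$ is bounded on bounded time intervals, $H$ never vanishes.

Lemma 1 gives $\phi\to\infty$, so $M=f/H^2\to\infty$. From some time on, $\epsilon\le3/2$ and $f+U\ge f/2$. In particular, $1/H$ grows at most linearly and $N\to\infty$. The estimates below are for late times.

*Upper bounds.* By (7), $r'\le r(9/2-\beta r)$, so eventually $r\le r_1=5/\beta$. Then

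$$E'=-3x^2+2\epsilon E\le-\tfrac32x^2+3r_1x,\qquad E\le\tfrac12x^2+r_1x .$$

Thus $E'<0$ whenever $E$ is large. So $y$ is bounded, and $x\le x_{\max}$ for some constant $x_{\max}$.

*Lower bounds.* We have $x\ge y/r_1$ and $x^2/E=x/(x/2+r)$. Hence, for some $c>0$,

$$W=\frac{x^2+\Gamma z}{E+z}\ge\min\Big\{\frac{x^2}{E},\Gamma\Big\}\ge cy .$$

By (5),

$$\epsilon\ge\frac12\,\frac{WM}{2+WM}\ge\frac14\min\Big\{1,\frac{cMy}2\Big\}.$$

The function $\Psi=\ln y-\beta x$ therefore satisfies

$$\Psi'=2\epsilon+\beta(2-\epsilon)x-\beta^2y\ge\min\Big\{\frac12,\frac{cMy}4\Big\}-\beta^2y .$$

Once $cM\ge4\beta^2$, the right side is nonnegative for $y\le y_1=1/(2\beta^2)$. In particular, $\Psi'\ge0$ whenever $\Psi\le\ln y_1-\beta x_{\max}$. So $\Psi$ is bounded below. It follows that $y\ge e^\Psi$, $x$ and $W$ all stay away from zero, and then (5) gives $\epsilon\to1$.

*Convergence.* By (F1), the limit set of $(x,y)$ is a compact subset of the open quadrant that is invariant under

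$$x'=-2x+\beta y,\qquad y'=y(2-\beta x).$$

The equilibrium of this system is $(x_*,y_*)=(2/\beta,4/\beta^2)$. The Volterra-type function

$$L=\tfrac12(x-x_*)^2+y-y_*\ln y$$

has its unique minimum there, and $L'=-2(x-x_*)^2$. The only invariant subset of the line $x=x_*$ is the equilibrium. By LaSalle's principle, an orbit in the limit set tends to the equilibrium in both time directions. Hence $L$ equals its minimum along that orbit, and the limit set is the equilibrium alone.

Since $3\Gamma>2$, Eq. (7) gives $z\to0$. Therefore

$$W\to\frac23,\qquad g=\frac{2\epsilon}{x^2+\Gamma z}\to\frac{\beta^2}2,\qquad \frac\Lambda{H^2}=3-g(E+z)\to0 ,$$

and $\epsilon\to1$ gives $tH\to1$. In Model 3, $e^{-\beta\phi}=yH^2$ gives $f\sim4\beta^{-2}\ln^2t$. Then (5) yields $q\sim\delta y_*H^2/f\sim\delta/(t\ln t)^2$. ∎

For constant $G$, exponential quintessence accelerates when $\beta^2/(8\pi G)<2$ [11]. Here $G$ adjusts itself until the potential lies exactly on that boundary. The theorem also allows a constant in $U$, so a bare cosmological constant is cancelled without any change in the final $G$.

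### Interacting components

The obstructions found in Models 1 and 2 do not depend on the interaction.

**Proposition 4.** *Let $Q$ be arbitrary. Consider an interval $[0,T)$ on which $H>0$, $\dot\phi\ge0$ and $\rho_b\ge0$. On this interval,*

$$\text{Model 1: }\ g\le g_0-\frac{\phi^2-\phi_0^2}{\rho_0},\qquad\quad \text{Model 2: }\ \int\Omega_V\,d\tau\le\frac{3H_0^2e^{I_0}}{\delta\rho_0}.$$

*In particular, if $\phi\to\infty$, then $G$ becomes negative in Model 1, and $\omega_{tot}\to-1$ is impossible in Model 2.*

*Proof.* Equations (4), (6) and (12) remain valid. The first bound follows from $dg=-d\Lambda/\rho$, with $\rho\le\rho_0$ and $d\Lambda/d\phi\ge2\phi$. For the second, (4) gives $d(ue^{-I})=-\delta e^{-I}\Omega_V\,d\tau$, where $u=3H^2/\rho>0$. Finally, $\phi\to\infty$ and $\omega_{tot}\to-1$ would imply $\Omega_V\to1$ and $\tau\to\infty$, so the integral would diverge. ∎

In Model 3 the coasting state persists. For $0\le b<2/3$, define

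$$x_*=\frac2\beta,\qquad y_*=\frac{2(4+3b)}{\beta^2(2-3b)},\qquad E_*=\frac{12}{\beta^2(2-3b)},\qquad z_*=\frac{3bE_*}{1+3\omega}.$$

**Theorem 5.** *Consider Model 3 with the interaction (1) and any $\gamma\ge0$. If $b<1/3$, a nonempty open set of data is ever-expanding, with $\phi\to\infty$ and $(x,y,z)\to(x_*,y_*,z_*)$. For these data,*

$$q\to0,\qquad \frac{\rho_b}{\rho_Q}\to\frac{3b}{1+3\omega},\qquad G\to\frac{\beta^2(2-3b)(1+3\omega)}{32\pi(1+3\omega+3b)}. \tag{19}$$

*If $1/3<b<2/3$, the data that converge to this state form a null set.*

*Proof.* With $\chi=1/\phi$, the equations are

$$\begin{aligned}
x'&=(q-2)x+\beta y-3bE/x-\gamma\chi(z-E), & y'&=y(2+2q-\beta x),\\
z'&=(2q-1-3\omega)z+3bE+\gamma\chi x(z-E), & \chi'&=-\chi^2x .
\end{aligned}$$

By (5),

$$q=\frac{\chi^2H^2(3W-2+W\delta y)}{2\chi^2H^2+W(1+\chi^4)},\qquad H^2=\frac{e^{-\beta/\chi}}{y}.$$

Extend $q$ by zero to $\chi\le0$. The vector field is then smooth near $(x_*,y_*,z_*,0)$, which is an equilibrium with $W=2/3$.

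The linearisation is block triangular. The $\chi$ direction has eigenvalue $0$, and the $z$ direction has eigenvalue $-(1+3\omega)$. The $(x,y)$ block is

$$\begin{pmatrix}-2-\frac32b+3by_*/x_*^2&\ \beta(1-\frac32b)\\-\beta y_*&0\end{pmatrix},\qquad \det=4+3b,\qquad \operatorname{tr}=\frac{(4+3b)(3b-1)}{2-3b}.$$

For $b>1/3$ the trace is positive, and (F2) applies.

For $b<1/3$ the three eigenvalues in $(x,y,z)$ have negative real part. A quadratic Lyapunov function $\mathcal L$ for this block satisfies $\mathcal L'\le-c\mathcal L+C\chi^2$ near the equilibrium. Since $\chi$ decreases, a small set $\{\mathcal L<\ell,\ 0<\chi<\chi_1\}$ is forward invariant. In it $x\ge x_*/2$, so $\chi\to0$ and hence $\mathcal L\to0$. These solutions exist for all $t$, because $H$ decreases and $N\to\infty$. The part of this set with $z>0$ is the required open set of data. Finally, $g=2\epsilon/[W(E+z)]\to3/(E_*+z_*)$, which is (19). ∎

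For $b=0$ and $\gamma>0$, the theorem does not assert that $\rho_b$ stays positive. It gives only $\rho_b/\rho_Q\to0$.

## Discussions

For non-interacting components, the ever-expanding solutions behave as follows.

| Model | Late-time expansion | $\omega_{tot}$ | $G$ |
|---|---|---|---|
| 1 | $q<-1$, $H\to\infty$ | $\to-1$ | $\sim-\beta t/(4\sqrt3\pi)$ |
| 2 | $\liminf q>0$ | $\liminf\ge\min\{\omega,1\}$ | $\to0$ if $\omega<1$; limit $\le\beta^2/48\pi$ if $\omega\ge1$ |
| 3 | $q\to0^+$ | $\to-1/3$ | $\to\beta^2/16\pi$ |

None of the three models can accelerate forever with $G>0$. Accelerating epochs with positive $G$ can occur over a finite time, and our results do not exclude fitting observations during such an epoch. They do show that it is not the final state, as the numerical evidence of [1] had suggested.

Model 3 is the only one in which $G$ always tends to a positive value that is independent of the initial data. Its attractor survives the interaction for every $\gamma$ and every $b<1/3$, which includes the value $b=0.01$ used in [1].

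Some questions remain open. For $Q\ne0$ we have the bounds of Proposition 4 and the local Theorem 5, but no global classification. The $b$ term in (3) is singular at $\dot\phi=0$, so such a classification would need different methods. We have not settled the borderline cases $\delta/\beta^2=\kappa_c$ and $b=1/3$. All results concern homogeneous flat solutions.

## Appendix

We prove Theorem 2(ii), so $2/3<\Gamma<2$. Define

$$\mu=\frac{2\beta^2}{\Gamma\delta},\quad \xi=\frac{\beta x}\mu,\quad \eta=\frac{\beta r}\mu,\quad \nu=\frac W2(3-\phi^{-2}),\quad \theta=\frac W\Gamma,$$

and put $A=3-\frac32\Gamma>0$ and $B=3+\frac32\Gamma$. The inequality $\delta/\beta^2>\kappa_c$ is equivalent to $\mu<B$. By (16), $\epsilon=\nu+\theta\mu\xi\eta$, so (7) becomes

$$\frac{\xi'}\xi=\nu-3+\mu\eta+\theta\mu\xi\eta,\qquad \frac{\eta'}\eta=\nu+3-\mu\eta+\mu\xi(\theta\eta-1). \tag{20}$$

### The case $\mu>B$

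Fix $\eta_1\in(B/\mu,1)$ and put $\Omega_Q=\Omega_K+\Omega_V$. Since $W\le\Gamma+2\Omega_Q$, there is $\alpha\in(0,1)$ such that $\Omega_Q\le\alpha$ implies $\theta\eta_1<1$ and $\nu+3<\mu\eta_1$. Under this condition, $\eta'<0$ at $\eta=\eta_1$.

Put $r_1=\mu\eta_1/\beta$ and $x_1=2\Gamma r_1/(2-\Gamma)$, and suppose that $r\le r_1$. If $x>x_1$, then

$$\Big(\ln\frac{\rho_Q}{\rho_b}\Big)'=3\Gamma-\frac{3x}{x/2+r}<0,$$

so $\Omega_Q$ decreases. If $x\le x_1$, then (15) gives

$$\Omega_Q=h^2E\le D_0:=h_0^2e^{I_0}\big(\tfrac12x_1^2+r_1x_1\big).$$

Take data with $\eta<\eta_1$, $\Omega_Q<\alpha$ and $D_0<\alpha$. These conditions are open. They can be met by fixing $\phi_0=1$, choosing $H_0\dot\phi_0$ large, and then taking $\rho_b$ large, because $D_0\propto\rho_0^{-2/3}$.

By the estimates above, neither $\eta=\eta_1$ nor $\Omega_Q=\alpha$ can be reached for a first time. Thus $H>V/(r_1\dot\phi)$ throughout, and $H$ cannot vanish at a finite time.

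### The case $\mu<B$

We show that every ever-expanding solution converges to an unstable equilibrium of a smooth system, and then apply (F2).

**Step 1: the limiting plane flow.** For $\nu=3\Gamma/2$ and $\theta=1$, the system (20) is

$$\xi'=\xi(-A+\mu\eta+\mu\xi\eta),\qquad \eta'=\eta\big[B-\mu+\mu(1-\xi)(1-\eta)\big]. \tag{21}$$

An equilibrium in the open quadrant has $\mu\eta=3-\epsilon$ and $\mu\xi=2\epsilon$, where

$$2\epsilon(3-\epsilon)=\mu\big(\epsilon-\tfrac32\Gamma\big),\qquad \tfrac32\Gamma<\epsilon<3 .$$

This quadratic has exactly one root in the stated interval. The equilibrium $(\xi_*,\eta_*)$ has $\eta_*=(\epsilon-\frac32\Gamma)/(2\epsilon)<1/2$. Its Jacobian determinant is $\mu^2\xi_*\eta_*(1+\xi_*-2\eta_*)>0$.

Let $F$ be the vector field (21). On the strip $\xi>0$, $0<\eta<1$, put $D=\xi^{-3/2}\eta^{-1}(1-\eta)^{-3/2}$. Direct differentiation gives

$$\frac{\operatorname{div}(DF)}{D}=\frac A2+\frac32(B-\mu)\frac{\eta}{1-\eta}>0 .$$

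So the equilibrium has positive trace and is a source. By Dulac's criterion, the strip contains no periodic orbit. By the Poincaré–Bendixson theorem, the equilibrium is the only forward orbit that stays in a compact subset of the strip.

**Step 2: ever-expanding solutions with $a\to\infty$.** By (17), $\Omega_K\to0$, $\theta\to1$ and $\nu\to3\Gamma/2$. Let $\mathcal K$ be the set of finite limit points of $(\xi,\eta)$. By continuous dependence, $\mathcal K$ contains the forward orbit under (21) of each of its points. All estimates in this step are for late times.

*(a) We have $\limsup\eta\le1$.* The product $Z=\xi\eta$ obeys

$$Z'/Z=2\nu+\mu\xi(2\theta\eta-1). \tag{22}$$

If $\eta\ge3/4$, this gives $Z'\ge\mu Z^2/2$. Starting from a value $Z$, the condition $\eta\ge3/4$ can therefore persist for at most $2/(\mu Z)$ in $N$.

For any fixed $\eta_2\in(1,B/\mu)$, Eq. (20) gives $\eta'>0$ at $\eta=\eta_2$. A solution with $\eta\ge\eta_2$ at a late time would keep this property forever, which we have just excluded.

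*(b) The set $\mathcal K$ does not meet the axes.* A point $(0,\eta)$ with $\eta>0$ flows towards $\eta=B/\mu>1$, which is excluded by (a).

In a small square $[0,\alpha_1]^2$, the variable $\xi$ decreases while $(\ln\eta)'\ge1$. A solution that comes arbitrarily close to the origin therefore leaves the square through $\eta=\alpha_1$ with arbitrarily small $\xi$. This would put $(0,\alpha_1)$ in $\mathcal K$, so the origin is excluded too. Points $(\xi,0)$ flow to the origin and are also excluded.

*(c) The variable $\xi$ is bounded.* By (20) and (22), we can fix $R\ge8/(3\mu)$ so that, for $\xi\ge R$,

$$(\ln\eta)'\le-1\ \text{ if }\eta\le\tfrac34,\qquad (\ln Z)'\le-1\ \text{ if }\eta\le\tfrac15 .$$

Suppose that $\xi(N_0)\ge Re^{3T}$ with $T>1$. Since $(\ln\xi)'\ge-3$, we have $\xi\ge R$ on $[N_0,N_0+T]$. By (a), $\eta\le3/4$ at some time in $[N_0,N_0+1]$. After that time, $\eta$ decays exponentially for as long as $\xi\ge R$.

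If $\xi\ge R$ forever, then $\eta\to0$ and $Z\to0$. This gives $(\ln\xi)'\to-A<0$, a contradiction. Thus $\xi$ returns to $R$, and at that moment $\eta\le e^{1-T}$. If $\xi$ were unbounded, we could let $T\to\infty$ and obtain $(R,0)\in\mathcal K$, contrary to (b).

*(d) Convergence.* The set $\mathcal K$ is now known to be nonempty and compact. It has no point on $\eta=1$, because there (21) gives $\eta'=B-\mu>0$, contrary to (a). So $\mathcal K$ lies in the open strip, and Step 1 gives $(\xi,\eta)\to(\xi_*,\eta_*)$.

**Step 3: ever-expanding solutions with bounded $a$.** Here $a^3\dot\phi$ increases and is bounded, so $\dot\phi\to v>0$. The density $\rho_b$ also has a positive limit. Hence $\Omega_K$, $W$ and $\theta$ converge, with $W\to W_\infty>0$.

We have $\dot H=-\nu H^2-W\delta V/2$. So $H$ is eventually decreasing, and it tends to zero because it is integrable. The factor $J=\exp\int\nu H\,dt$ has a finite positive limit, and $d(JH)/dt=-JW\delta V/2$. L'Hôpital's rule, applied to $JH/V$, gives

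$$H/V\to W_\infty\delta/(2\beta v).$$

Therefore $1/\xi\to0$ and $1/\eta\to\lim\theta$.

**Step 4: both families are null.** The map from initial data to

$$(p,n,\Omega_K,\chi)=(1/\xi,\,1/\eta,\,\Omega_K,\,1/\phi)$$

is a diffeomorphism onto its image. With $\phi$ as the independent variable, the equations are

$$\begin{aligned}
\frac{dp}{d\phi}&=-\frac{\beta\theta p}{n}-\beta p^2\Big(\frac{\nu-3}\mu+\frac1n\Big), &
\frac{dn}{d\phi}&=\beta(n-\theta)+\beta p\Big(1-\frac{(\nu+3)n}\mu\Big),\\
\frac{d\Omega_K}{d\phi}&=\frac{\beta p}\mu\,\Omega_K\Big(3W-6+\frac{2\mu}n\Big), &
\frac{d\chi}{d\phi}&=-\chi^2,
\end{aligned}$$

where $W=\Gamma+(2-\Gamma)\Omega_K-2\Gamma\Omega_Kp/n$. This vector field is smooth for $n>0$.

The solutions of Step 2 converge to the equilibrium $(1/\xi_*,1/\eta_*,0,0)$. Its linearisation is block triangular, and by Step 1 it has two eigenvalues with positive real part. The solutions of Step 3 converge to equilibria with $p=\chi=0$ and $n=\theta$, where the eigenvalues are $\beta,-\beta,0,0$.

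By (F2), the ever-expanding data form a null set. All other solutions recollapse. ∎
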